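\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ar}{\mathrm{ar}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\val}{\mathrm{val}}

\title{The Complexity of Computing Anti-Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anti-Ramsey number $\ar(G,F)$ is the largest number of colors in an edge-coloring of $G$ with no rainbow copy of $F$. We determine, for every fixed graph $F$, the complexity of computing this number on an input graph $G$. The problem is NP-hard if some component of $F$ has at least three edges, and is solvable in polynomial time otherwise. Hardness was previously known for stars (Adamaszek and Popa) and for paths (Akhoondian Amiri et al.). We also determine, assuming $\mathrm{P}\neq\mathrm{NP}$, the graphs $F$ for which $\ar(G,F)$ can be efficiently approximated within a constant factor.

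The main obstacle is that gadgets built from an arbitrary graph $F$ may combine to form unintended copies of $F$. In the central case we avoid such gadgets altogether. We glue many copies of a Label Cover instance along the cosets of a finite group, in a way that depends only on the number of vertices of $F$.
\end{abstract}

\section{Introduction}

Anti-Ramsey theory asks how many colors can be used on the edges of a graph before a given pattern must appear with all of its edges colored differently. The subject was founded by Erd\H{o}s, Simonovits and S\'os \cite{ESS} in the 1970s and has an extensive literature; see the survey \cite{FMO}.

This paper is about the algorithmic side of the subject. By a {\em coloring} of a graph $G$ we mean an arbitrary assignment of colors to its edges. A subgraph is {\em rainbow} if its edges have distinct colors, and a coloring is {\em $F$-free} if no copy of $F$ is rainbow. The {\em anti-Ramsey number} $\ar(G,F)$ is the largest number of colors used by an $F$-free coloring of $G$. Write $\ex(G,\mathcal F)$ for the largest number of edges in a subgraph of $G$ containing no member of the family $\mathcal F$. A basic observation of \cite{ESS} is that if $F$ has at least two edges, then
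\begin{equation}\label{eq:sandwich}
\ex\big(G,\{F-e : e\in E(F)\}\big)\;\leq\;\ar(G,F)\;\leq\;\ex(G,F).
\end{equation}
For the lower bound, make an extremal subgraph rainbow and use one more color on all other edges. For the upper bound, pick one edge of each color.

The complexity of the right-hand side of \eqref{eq:sandwich} is now understood. Alon, Shapira and Sudakov \cite{ASS} proved that computing $\ex(\cdot,F)$ is NP-hard for non-bipartite $F$. Gishboliner, Levanzov and Shapira \cite{GLS_trees} settled the case of forests, and Gishboliner and Honest \cite{GH} recently handled all graphs with a cycle. The outcome is that the problem is polynomial for star forests and NP-hard otherwise.

Much less is known about $\ar(\cdot,F)$. Feng, Zhang and Wang \cite{FZW} studied the case of stars, which models channel assignment in wireless networks, and this case has been the subject of several later papers, such as \cite{AP,DL,MPRRV}. Adamaszek and Popa \cite{AP} proved hardness for stars, and Akhoondian Amiri, Popa, Roghani, Shahkarami, Soltani and Vahidi \cite{paths} did so for paths.

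\begin{theorem}[\cite{AP,paths}]\label{thm:known}
If $F$ is a star or a path with at least three edges, then computing $\ar(\cdot,F)$ is NP-hard.
\end{theorem}

These results leave open the problem of classifying all patterns $F$. We know of no earlier hardness result for a pattern containing a cycle. Our main result is the following.

\begin{theorem}\label{thm:hard}
If some component of $F$ has at least three edges, then computing $\ar(\cdot,F)$ is NP-hard.
\end{theorem}

Theorem \ref{thm:hard} is not a formal consequence of the results on $\ex(\cdot,F)$. The bounds in \eqref{eq:sandwich} can be far apart, and stars show that the two problems can differ in complexity. The usual reductions for edge deletion, such as the one in \cite{GH}, encode a vertex cover as a set of edges that meets every copy of $F$. In a coloring, however, a copy is neutralized by a {\em pair} of edges, and these pairs interact because having the same color is transitive. In addition, one faces the main difficulty of \cite{GH}, which is to control the unintended copies of $F$ that appear when gadgets are glued together. Our reductions for graphs with a cycle require no analysis of how $F$ decomposes along small separators.

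Our second result shows that Theorem \ref{thm:hard} covers all hard cases.

\begin{theorem}\label{thm:easy}
If every component of $F$ has at most two edges, then $\ar(\cdot,F)$ can be computed in polynomial time.
\end{theorem}

The main reduction behind Theorem \ref{thm:hard} creates an arbitrarily large multiplicative gap. With a little more work, this gives a second classification. Call an edge of $F$ {\em inner} if both of its endpoints have degree at least two.

\begin{proposition}\label{prop:approx}
Let $F$ be a graph with at least two edges. It is NP-hard to approximate $\ar(\cdot,F)$ within any constant factor in each of the following cases:
\begin{enumerate}
\item $F$ contains a cycle, and $F-e$ is bipartite for some edge $e$.
\item $F$ is a forest with exactly one inner edge.
\end{enumerate}
In all other cases, $\ar(\cdot,F)$ can be approximated within a constant factor in polynomial time.
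\end{proposition}

\subsection{Overview of proofs}

The proof of Theorem \ref{thm:hard} splits into three cases. Suppose first that $F-e$ is non-bipartite for every edge $e$. Here we construct graphs on which the lower bound in \eqref{eq:sandwich} is nearly tight. We blow up a hard instance of an edge-deletion problem and add a sparse pseudorandom graph. The added edges are too few to affect the number of colors, yet they complete some copy of $F-e$ from any large collection to a rainbow copy of $F$. We analyze the blowup by sampling a random transversal, as in \cite{GLS_hyper}.

The central case is the one where $F$ has a cycle and some $F-e$ is bipartite. We start from a version of Label Cover in which each vertex of a graph $H$ must select a mutually consistent set of incident edges. We then glue many edge-disjoint copies of $H$. If many of the copies make the same inconsistent selection, then we get a large rainbow complete bipartite graph with one additional edge, and hence a rainbow $F$. If all copies make the same consistent selection, then there is no short rainbow cycle at all. To obtain both properties at once, we index the copies by the elements of one of Otto's highly acyclic groups \cite{Otto}.

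In the last case $F$ is a forest. By removing leaves and components we arrive at a tree with at most three non-leaves. Stars are covered by \cite{AP}, and for the other such trees we reduce from the independent set problem.

For Theorem \ref{thm:easy}, a vertex that sees many colors can be guessed and removed. If there is no such vertex, then a bounded set of vertices and colors is responsible for the absence of a rainbow $F$. After guessing how these interact, we recover an optimal coloring by computing connected components or a maximum matching.

\subsection{Paper organization}

Section \ref{sec:hard} proves Theorem \ref{thm:hard}, apart from the central case, which is the subject of Section \ref{sec:gap}. Section \ref{sec:easy} contains the proof of Theorem \ref{thm:easy}, and the appendix derives Proposition \ref{prop:approx}.

Throughout, $f$ is the number of vertices of the pattern and $\alpha(H)$ is the independence number of $H$. A vertex {\em sees} the colors of its incident edges. A {\em representing set} of a coloring is a set consisting of one edge of each color. Isolated vertices of $F$ do not affect $\ar(G,F)$ once $|V(G)|\geq f$, and we can always add isolated vertices to $G$. We therefore discard isolated vertices of patterns whenever convenient.

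\section{Proof of Theorem \ref{thm:hard}}\label{sec:hard}

Section \ref{subsec:key} presents one lemma for each of the three cases above. Section \ref{subsec:together} passes from small trees to all forests and completes the proof.

\subsection{Three Key Lemmas}\label{subsec:key}

The first lemma relies on the following special case of a theorem of \cite{ASS}, a short proof of which appears in \cite{GLS_hyper}.

\begin{theorem}[\cite{ASS}]\label{thm:ASS}
For every non-empty finite family $\mathcal F$ of non-bipartite graphs, computing $\ex(\cdot,\mathcal F)$ is NP-hard.
\end{theorem}

We also use a standard pseudorandom relation. Let $p$ be a prime, let $P=\mathbb F_p^2$, and put $b=|P|=p^2$. For $x,y\in P$, write $x\sim y$ if $x_2+y_2=x_1y_1$. The matrix $A$ of this relation is symmetric and has row sums $p$. Moreover $A^2=pI+J-B$, where $J$ is the all-ones matrix and $B$ is the positive semidefinite matrix with $B_{xy}=1$ if $x_1=y_1$ and $B_{xy}=0$ otherwise. Hence $\|Av\|\leq\sqrt p\,\|v\|$ for every $v$ orthogonal to the all-ones vector. It follows that for all $X,Y\subseteq P$,
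\begin{equation}\label{eq:mixing}
|\{(x,y)\in X\times Y: x\sim y\}|\;\geq\;\frac{|X||Y|}{p}-b\sqrt p .
\end{equation}

\begin{lemma}\label{lem:dense}
Suppose that $F$ contains a cycle and that $F-e$ is non-bipartite for every edge $e$. Then for every $\delta>0$, it is NP-hard to approximate $\ar(G,F)$ within an additive error of $|V(G)|^{2-\delta}$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the graphs on at most $f$ vertices that admit a homomorphism from some $F-e$. These graphs are non-bipartite, and a graph is $\mathcal F$-free exactly when it admits no homomorphism from any $F-e$. We reduce from computing $m:=\ex(H,\mathcal F)$ for an $n$-vertex graph $H$, which is NP-hard by Theorem \ref{thm:ASS}.

Put $\gamma_0=1/(f^2n^{f+2})$ and $\gamma=\gamma_0^{2^f}$. Choose a prime $p$, bounded by a polynomial in $n$, such that
\[
p\geq 4n^2,\qquad \gamma\sqrt p>4f^2,\qquad p^{2\delta}>4n^2 .
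\]
Let $G$ have vertex set $V(H)\times P$. Two distinct vertices $(u,x)$ and $(v,y)$ are joined by a {\em main edge} if $uv\in E(H)$. Otherwise, including when $u=v$, they are joined by an {\em extra edge} if $x\sim y$. There are at most $n^2bp\leq b^2/4$ extra edges. We claim that
\begin{equation}\label{eq:dense}
b^2m\;\leq\;\ar(G,F)\;\leq\;b^2(m+1/2).
\end{equation}
This suffices, because $|V(G)|^{2-\delta}\leq n^2b^{2-\delta}<b^2/4$.

The main edges lying over an extremal $\mathcal F$-free subgraph of $H$ contain no copy of any $F-e$. So the lower bound follows from \eqref{eq:sandwich}.

For the upper bound, consider a coloring with more than $b^2(m+1/2)$ colors. It has a rainbow set $R$ of at least $b^2(m+1/4)$ main edges. Choose $x_u\in P$ uniformly and independently for $u\in V(H)$, and let $H_x$ consist of the edges $uv$ with $(u,x_u)(v,x_v)\in R$. Then $\mathbb E[e(H_x)]\geq m+1/4$, so $e(H_x)>m$ with probability at least $1/(2n^2)$. In that event some $F-e$ is homomorphic to $H_x$. Hence there are an edge $e=ij$ of $F$ and a map $\phi:V(F)\to V(H)$ such that $\phi$ is a homomorphism from $F-e$ to $H_x$ with probability at least $\gamma_0$.

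Call $z\in P^{V(F)}$ {\em good} if $(\phi(k),z_k)(\phi(l),z_l)\in R$ for every edge $kl$ of $F-e$. Go over the vertices $u$ in the image of $\phi$, each time replacing $x_u$ by $|\phi^{-1}(u)|$ independent copies and requiring the current event to hold for all of them. By Jensen's inequality, such a step turns a probability $\theta$ into a probability of at least $\theta^{|\phi^{-1}(u)|}$. The product of these exponents is at most $2^f$, so at least $\gamma b^f$ tuples are good.

Once the coordinates other than $z_i,z_j$ are fixed, the good choices of $(z_i,z_j)$ form a product set $X\times Y$, since $ij$ is not an edge of $F-e$. By \eqref{eq:mixing}, the number of good tuples with $z_i\sim z_j$ is at least
\[
b^f\left(\frac{\gamma}{p}-\frac1{p^{3/2}}\right)>3f^2b^{f-1}.
\]
At most $f^2b^{f-1}$ of these have two equal coordinates. Each of the others gives a copy of $F$ in $G$ in which all edges other than $e$ lie in $R$. If this copy is not rainbow, then one of these other edges is the unique edge of $R$ having the same color as $e$. That edge is determined by $z_i,z_j$, so some coordinate $z_k$ with $k\neq i,j$ is restricted to two values. This accounts for at most $2fb^{f-1}$ tuples. Hence some copy of $F$ is rainbow, and \eqref{eq:dense} follows.
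\end{proof}

The second lemma covers all remaining graphs with a cycle. It is proved in Section \ref{sec:gap}.

\begin{lemma}\label{lem:gap}
Suppose that $F$ contains a cycle and that $F-e$ is bipartite for some edge $e$. Then it is NP-hard to approximate $\ar(\cdot,F)$ within any constant factor.
\end{lemma}

The third lemma provides the base cases for forests.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree with at least three edges and at most three non-leaves. Then computing $\ar(\cdot,T)$ is NP-hard.
\end{lemma}

\begin{proof}
Stars are covered by Theorem \ref{thm:known}. So assume that $T$ has two or three non-leaves, and fix a path $xyz$ containing all of them, which we call the {\em spine}. Let $d,m,d'$ be the degrees of $x,y,z$, where $d\leq d'$. Then $m,d'\geq2$. We reduce from computing $\alpha(H)$ for an $n$-vertex graph $H$ without isolated vertices. Let $I$ be a maximum independent set of $H$.

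\medskip\noindent{\bf Case 1: $d<d'$.}
A {\em branch} at $u\in V(H)$ consists of an edge from $u$ to a new vertex, called a {\em child}, together with $d-1$ pendant edges at the child. Obtain $G$ from $H$ by attaching $M:=e(H)+fn+1$ branches at each vertex. We claim that
\begin{equation}\label{eq:asym}
\lfloor \ar(G,T)/M\rfloor=(d-1)n+\alpha(H).
\end{equation}
Give color $0$ to all edges meeting $V(H)\setminus I$, and give every other edge its own color. This uses at least $M((d-1)n+\alpha(H))$ colors. Suppose that there is a rainbow copy of $T$. Only vertices of $I$ see more than $d$ colors, so $z\in I$. Its neighbor $y$ sees at least two colors, so $y$ is a child. Hence $d\geq2$ and $x$ is a leaf of $G$, which is impossible since $x$ has degree $d$.

Conversely, let $R$ be a representing set of a $T$-free coloring. Call $u\in V(H)$ {\em full} if more than $f$ of its branches lie entirely in $R$. Suppose that two full vertices $u,v$ are adjacent. At most one of their branches inside $R$ contains the color of $uv$. The remaining ones, together with $uv$, contain a rainbow $T$ with $y=u$ and $z=v$. So the full vertices form an independent set, and
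$|R|\leq e(H)+M(d-1)n+M\alpha(H)+fn$. This proves \eqref{eq:asym}.

\medskip\noindent{\bf Case 2: $d=d'\geq 2$.}
Put $q=\max\{d,m-1\}$. Form $G_0$ from $H$ by subdividing each edge $uv$ with a vertex $y_{uv}$, and by attaching to each $u\in V(H)$ a set of $d-1$ pendant edges and $q-d$ pendant paths $uww'$. The vertices of the forms $y_{uv}$, $w$ and $w'$ are called {\em hubs}. Form $G$ by attaching $e(G_0)+2f$ pendant edges to each hub, and let $h=e(G)-e(G_0)$. We claim that
\begin{equation}\label{eq:sym}
\ar(G,T)=h+(q-1)n+\alpha(H).
\end{equation}
Let $E_u$ consist of the edges at $u$ and the edges $ww'$ of its pendant paths. The sets $E_u$ partition $E(G_0)$.

For the lower bound, give each edge outside $G_0$ its own color, and use disjoint sets of colors on the sets $E_u$. The $d-1$ pendant edges at $u$ always get distinct colors. If $u\in I$, each path $uww'$ gets one new color, and the edges $uy_{uv}$ share one further color. This makes $q$ colors. If $u\notin I$, all other edges at $u$ repeat the color of one fixed pendant edge, and each edge $ww'$ gets a new color. This makes $q-1$ colors.

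In a rainbow copy of $T$, the vertices $x,z$ see at least $d$ colors, so they are neither leaves of $G$ nor members of $V(H)\setminus I$. They are also joined to $y$ in different colors. These conditions rule out every choice of $y$, except for $y\in I$ when $q>d$. But then $y$ sees only $q=m-1$ colors. So the coloring is $T$-free.

For the upper bound, take an optimal coloring. It has at least $h$ colors, so a representing set omits at most $e(G_0)$ edges. Hence every hub has $2f$ pendant edges of distinct colors. When building a rainbow $T$, we can therefore add the required leaves at hubs greedily. Call $u\in V(H)$ {\em rich} if it sees at least $d$ colors. We make three observations.
\begin{itemize}
\item Each $u\in V(H)$ sees at most $q$ colors. Otherwise it sees at least $d+1$ colors, so it is joined to two hubs in different colors. It also sees at least $m$ colors, so these hubs and $u$ form the spine of a rainbow $T$.
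\item A rich vertex $u$ sees the color of each edge $ww'\in E_u$. Otherwise $uww'$ is the spine of a rainbow $T$.
\item If $u,v$ are rich and adjacent in $H$, then they see a common color. Otherwise $uy_{uv}v$ is the spine of a rainbow $T$.
\end{itemize}
Thus $E_u$ has at most $q$ colors if $u$ is rich, and at most $(d-1)+(q-d)=q-1$ colors otherwise. Consider the subgraph of $H$ induced by the rich vertices. A component with $j$ vertices contributes at most $qj-(j-1)=(q-1)j+1$ colors, and there are at most $\alpha(H)$ components. This proves \eqref{eq:sym}.
\end{proof}

\subsection{Combining the Lemmas}\label{subsec:together}

To simplify a forest we remove its leaves and then all but one of its components. Reductions of this kind are used for edge deletion in \cite{ArSS,GH}. The next lemma makes them available for colorings.

\begin{lemma}\label{lem:pad}
Let $J,F$ be graphs with at least two edges. Let $G$ be a subgraph of $G^+$, and call the edges of $E(G^+)\setminus E(G)$ {\em new}. Suppose that the following hold.
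\begin{enumerate}
\item Every copy of $F$ in $G^+$ contains a copy of $J$ that lies in $G$.
\item For every copy $J_0$ of $J$ in $G$ and every set $Z$ of at most $e(G)$ new edges, some copy of $F$ uses only edges of $J_0$ and new edges outside $Z$.
\end{enumerate}
Then $\ar(G^+,F)=\ar(G,J)+e(G^+)-e(G)$.
\end{lemma}

\begin{proof}
Extend an optimal $J$-free coloring of $G$ by giving each new edge its own color. By Item 1, the result is $F$-free. Conversely, suppose that a coloring of $G^+$ has more than $\ar(G,J)+e(G^+)-e(G)$ colors. Then $G$ receives more than $\ar(G,J)$ colors, so it contains a rainbow copy $J_0$ of $J$. Extend $E(J_0)$ to a representing set $R$. This set omits at most $e(G)$ edges of $G^+$, so it contains a copy of $F$ by Item 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
If $F$ contains a cycle, apply Lemma \ref{lem:dense} or Lemma \ref{lem:gap}. For forests we use induction on $f$, assuming as we may that $F$ has no isolated vertices. Let $J$ be obtained from $F$ by deleting all vertices of degree one. For an input graph $G$, put $M=e(G)+f$.

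Suppose first that $J$ has a component with at least three edges. Form $G^+$ by attaching $M$ pendant edges to each vertex of $G$ and adding $M$ isolated edges. All new vertices have degree one, which gives Item 1 of Lemma \ref{lem:pad}. Item 2 holds by the choice of $M$. So computing $\ar(\cdot,J)$, which is NP-hard by induction, reduces to computing $\ar(\cdot,F)$.

Otherwise, every component of $F$ has at most three non-leaves. Let $T$ be a component with the most edges, and suppose that exactly $s$ components are isomorphic to $T$. Let $U$ be the complete rooted $M$-ary tree of depth one if $T$ is a star, and of depth two otherwise. Every copy of $T$ in $U$ uses the root. Also, $U$ still contains $T$ after the removal of any $e(G)$ edges, since $T$ has radius at most the depth of $U$.

Let $G^+$ be the disjoint union of $G$, of $s-1$ copies of $U$, and of $M$ copies of each component of $F$ that is not isomorphic to $T$. The latter components do not contain $T$. Hence, among any $s$ vertex-disjoint copies of $T$ in $G^+$, one lies in $G$. So Lemma \ref{lem:pad} applies with $T$ in place of $J$, and the theorem follows from Lemma \ref{lem:tree}.
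\end{proof}

\section{Proof of Lemma \ref{lem:gap}}\label{sec:gap}

We first prepare the problem from which we reduce. A {\em Label Cover} instance consists of a bipartite graph and a relation $\pi_{uv}\subseteq[q]\times[q]$ for each edge $uv$. An assignment of labels from $[q]$ to the vertices satisfies $uv$ if the labels of $u$ and $v$ form a pair in $\pi_{uv}$. The following is a standard consequence of the PCP theorem and the parallel repetition theorem. See \cite{Feige} for the degree bound.

\begin{theorem}[\cite{ALMSS,AS,Raz}]\label{thm:LC}
For every $\varepsilon>0$ there are $q,\Delta$ such that, for Label Cover instances with label set $[q]$ and maximum degree at most $\Delta$, it is NP-hard to distinguish whether some assignment satisfies all edges or every assignment satisfies at most an $\varepsilon$-fraction of them.
\end{theorem}

An {\em end-labeled graph} is a simple graph $H$ in which every edge carries a label at each of its two ends. A subgraph is {\em $s$-consistent} if, for every vertex $u$, its edges at $u$ carry at most $s$ different labels at the end $u$. Let $\val_s(H)$ be the largest number of edges in an $s$-consistent subgraph. We need instances of large girth. As in \cite{DKR}, they come from random sparsification, which we apply to an object of constant size so that the reduction is deterministic.

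\begin{lemma}\label{lem:labels}
For all positive integers $s,g,\rho$ there are $D,\beta>0$ such that the following is NP-hard. Given an end-labeled graph $H$ of maximum degree at most $D$ and girth greater than $g$, and a number $K\geq\beta e(H)>0$, distinguish between $\val_1(H)\geq K$ and $\val_s(H)\leq K/\rho$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:LC} with $\varepsilon=1/(4\rho s^2)$, and put $\eta=1/(4\rho q^2)$ and $r=2\Delta q^2$. There are constants $d,N$ and edge-disjoint graphs $B_1,\dots,B_r$ on $[N]$ whose union $B$ has girth greater than $g$, such that
\begin{equation}\label{eq:expander}
\Big|\,|\{(x,y)\in X\times Y: xy\in E(B_i)\}|-\frac dN|X||Y|\,\Big|\leq\eta dN
\end{equation}
for all $i$ and all $X,Y\subseteq[N]$. To see this, place each pair independently in at most one of the graphs, choosing each $B_i$ with probability $d/N$. For large $N$, the Chernoff bound shows that a given triple $i,X,Y$ has error above $\eta dN/2$ with probability $e^{-\Omega(\eta^2dN)}$. For large $d$ this beats the number $r4^N$ of triples. The expected number of cycles of length at most $g$ is bounded independently of $N$, so for large $N$ we can afford to delete an edge from each.

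Take a Label Cover instance with vertex set $V$ and $m\geq1$ edges. Consider the triples $(uv,a,b)$ with $(a,b)\in\pi_{uv}$; we may assume that there is at least one. Greedily give them indices in $[r]$ so that triples sharing a vertex have different indices. Let $H$ have vertex set $V\times[N]$. For each triple $(uv,a,b)$, of index $i$ say, join $(u,x)$ to $(v,y)$ whenever $xy\in E(B_i)$. This edge has label $a$ at $(u,x)$ and label $b$ at $(v,y)$.

The projection to $[N]$ maps distinct edges at $(u,x)$ to distinct edges of $B$ at $x$. So $H$ is simple, has maximum degree at most $N$, and has girth greater than $g$. Put $K=dNm/2$. By \eqref{eq:expander}, $e(H)\leq 2q^2dNm=4q^2K$.

If an assignment satisfies all edges, then the $m$ triples that agree with it give a $1$-consistent subgraph with at least $(1-\eta)dNm\geq K$ edges.

Now suppose that every assignment satisfies at most $\varepsilon m$ edges, and let $H'$ be $s$-consistent. Let $X_{u,a}$ be the set of those $x$ for which $H'$ uses the label $a$ at $(u,x)$. Then $\sum_a|X_{u,a}|\leq sN$. So we can label the vertices independently at random, giving $u$ the label $a$ with probability at least $|X_{u,a}|/(sN)$. Taking expectations gives $\sum|X_{u,a}||X_{v,b}|\leq\varepsilon m s^2N^2$, where the sum is over all triples. By \eqref{eq:expander},
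\[
e(H')\leq dNm\,(\varepsilon s^2+\eta q^2)=K/\rho.\qedhere
\]
\end{proof}

The second ingredient is a finite group. For a finite set $E$, an {\em $E$-group} is a finite group $\Gamma$ that contains $E$ as a generating set of distinct involutions. For $A\subseteq E$, let $\Gamma[A]$ be the subgroup generated by $A$. A {\em chain} of length $n\geq1$ is a sequence $(A_1,h_1),\dots,(A_n,h_n)$ with $A_i\subseteq E$ and $1\neq h_i\in\Gamma[A_i]$, in which consecutive sets $A_i$ are disjoint. The next lemma is a special case of a theorem of Otto \cite{Otto}. For completeness we include a proof, which follows his method.

\begin{lemma}[\cite{Otto}]\label{lem:group}
For every finite set $E$ and every $g$, there is an $E$-group in which $h_1\cdots h_n\neq1$ for every chain of length $n\leq g$.
\end{lemma}

\begin{proof}
All chains below have length at most $g$. The {\em width} of a chain is $\max_i|A_i|$. Its {\em space} is obtained from disjoint copies $P_i$ of the groups $\Gamma[A_i]$ by identifying $h_i\in P_i$ with $1\in P_{i+1}$ for each $i<n$. Let $\sigma\in E$ act by right multiplication on each $P_i$ with $\sigma\in A_i$, and fix all other points. The copies on which $\sigma$ acts are pairwise disjoint, so this is well defined. If these permutations extend to a right action of $\Gamma$, we say that $\Gamma$ {\em acts on the chain}. In that case $h_1\cdots h_n$ moves $1\in P_1$ to the different point $h_n\in P_n$, and so $h_1\cdots h_n\neq1$.

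It therefore suffices to construct, for each $k\geq1$, an $E$-group $\Gamma_k$ that acts on all of its chains of width less than $k$. For $k=1$ there are no such chains, and we take $\Gamma_1=\mathbb Z_2^E$. Given $\Gamma_k$, let $E$ act on the disjoint union of $\Gamma_k$ (by right multiplication) and the spaces of all chains in $\Gamma_k$ of width at most $k$. Let $\Gamma_{k+1}$ be the permutation group generated in this way. Restriction to $\Gamma_k$ gives a homomorphism $\Gamma_{k+1}\to\Gamma_k$ that preserves the generators.

We claim that this homomorphism is injective on $\Gamma_{k+1}[B]$ whenever $|B|\leq k$. Given this, every chain in $\Gamma_{k+1}$ of width at most $k$ has the same space as its image in $\Gamma_k$, so $\Gamma_{k+1}$ acts on it.

To prove the claim, let $w$ be a word over $B$ that equals $1$ in $\Gamma_k$. Let $O$ be an orbit, with more than one point, of the generators in $B$ on one of the chosen spaces. We show that $w$ fixes $O$ pointwise. Each gluing point separates the space, so each non-empty set $O\cap P_i$ is a single left coset of $\Gamma_k[A_i\cap B]$. The cosets with more than one point cover $O$ and occur for consecutive indices $i$. If $B\subseteq A_i$ for one of these indices, then the neighboring sets are disjoint from $B$. In that case $O$ is a single coset of $\Gamma_k[B]$, on which $w$ acts trivially. Otherwise, left translations of the cosets identify $O$ with the space of a chain whose sets are the proper subsets $A_i\cap B$ of $B$. This chain has width less than $k$, so $\Gamma_k$ acts on it, and again $w$ acts trivially.
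\end{proof}

We can now describe the reduction. Fix a positive integer $\rho$, and let $(H,K)$ be an instance of the problem in Lemma \ref{lem:labels} with $s=f-1$ and $g=f+2$. A {\em conflict} is a pair $\kappa=(y,S)$, where $y\in V(H)$ and $S$ is a set of $f$ neighbors of $y$ such that the edges from $y$ to $S$ have distinct labels at $y$. We call $y$ its {\em center}. The number $C$ of conflicts is at most $2^{D+1}e(H)\leq2^{D+1}K/\beta$. So we can fix a constant $L$, independent of $H$, with
\begin{equation}\label{eq:L}
(f+1)C/L\leq K/\rho.
\end{equation}

Since $H$ has bounded degree, we can greedily partition the conflicts into a bounded number of classes, so that distinct conflicts in the same class have centers at distance greater than $f+2$. Let $E$ consist of $L$ generators for each class, and let $E_\kappa$ be the set of generators of the class of $\kappa$. Let $\Gamma$ be the group given by Lemma \ref{lem:group} for chains of length at most $f$. Its order is a constant. For $u\in V(H)$, put
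\[
A_u=\bigcup_{\kappa=(y,S):\ u\in S}E_\kappa\qquad\text{and}\qquad\Gamma^u=\Gamma[A_u].
\]
The choice of the classes gives the following property.
\begin{itemize}
\item[$(*)$] If $u,v$ are at distance at most $f$ and $A_u\cap A_v\neq\emptyset$, then $u,v\in S$ for some conflict $(y,S)$.
\end{itemize}
As $H$ is triangle-free, adjacent vertices $u,v$ satisfy $A_u\cap A_v=\emptyset$. Lemma \ref{lem:group}, applied to chains of length two, then gives $\Gamma^u\cap\Gamma^v=\{1\}$.

The vertices of $G$ are the pairs $(u,\gamma\Gamma^u)$ with $u\in V(H)$ and $\gamma\in\Gamma$. We say that such a vertex lies {\em over} $u$. There are two kinds of edges.
\begin{itemize}
\item For each $\gamma\in\Gamma$, the {\em layer} $\gamma$ consists of the edges joining $(u,\gamma\Gamma^u)$ to $(v,\gamma\Gamma^v)$ for $uv\in E(H)$. Each layer is a copy of $H$. Distinct layers are edge-disjoint, because $\Gamma^u\cap\Gamma^v=\{1\}$.
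\item For each conflict $\kappa=(y,S)$, fix distinct $u,v\in S$, and join $(u,\gamma\Gamma^u)$ to $(v,\gamma\Gamma^v)$ by an {\em extra edge} for every $\gamma$. This edge depends only on the coset $\gamma\Gamma[E_\kappa]$, which has at least $L$ elements. So there are at most $C|\Gamma|/L$ extra edges in total.
\end{itemize}
The graph $G$ can be built in polynomial time. Since $\rho$ is arbitrary, Lemma \ref{lem:gap} follows from the next two claims.

\begin{claim}
If $\val_1(H)\geq K$, then $\ar(G,F)\geq K|\Gamma|$.
\end{claim}

\begin{proof}
Let $H'$ be a $1$-consistent subgraph with at least $K$ edges. Give each layer edge lying over an edge of $H'$ its own color, and give color $0$ to all other edges. Since $F$ contains a cycle, it is enough to show that no cycle of length at most $f$ is rainbow.

Suppose that distinct vertices $u,v$ are joined in $H'$ by a path of length at most $f$. As $H$ has girth greater than $f+2$, it contains no other $u$--$v$ path of length at most two. This has two consequences. First, $uv\notin E(H)\setminus E(H')$. Second, no conflict $(y,S)$ has $u,v\in S$, since the path $uyv$ cannot lie in $H'$. In particular, $A_u\cap A_v=\emptyset$ by $(*)$.

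Now let $e_1,\dots,e_k$ be the edges, in order, of a rainbow cycle with $k\leq f$. Suppose that one of them has color $0$, and that its endpoints lie over $u$ and $v$. Then $u\neq v$, and the rest of the cycle projects to a $u$--$v$ walk in $H'$. This contradicts one of the two consequences above. So each $e_i$ lies over an edge of $H'$, in some layer $\gamma_i$.

Taking indices modulo $k$, let the common vertex of $e_i$ and $e_{i+1}$ lie over $v_i$. Then
\[
h_i:=\gamma_i^{-1}\gamma_{i+1}\in\Gamma[A_{v_i}]\qquad\text{and}\qquad h_1\cdots h_k=1 .
\]
Some $h_i$ differs from $1$, because a single layer has no cycle of length $k$. Let $i<j$ be successive indices in $[k]$ with $h_i,h_j\neq1$. The path $e_{i+1},\dots,e_j$ lies in one layer, so it projects to a path in $H'$ from $v_i$ to $v_j\neq v_i$. Hence $A_{v_i}\cap A_{v_j}=\emptyset$. The pairs $(A_{v_i},h_i)$ with $h_i\neq1$ thus form a chain of length at most $f$ with product $1$. This contradicts the choice of $\Gamma$.
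\end{proof}

\begin{claim}
If $\val_{f-1}(H)\leq K/\rho$, then $\ar(G,F)\leq2K|\Gamma|/\rho$.
\end{claim}

\begin{proof}
Let $R$ be a representing set of an $F$-free coloring. Say that a layer {\em violates} the conflict $\kappa=(y,S)$ if its copies of the $f$ edges from $y$ to $S$ all belong to $R$.

Consider the layers in one coset $\gamma\Gamma[E_\kappa]$. They have the same $f$ vertices over $S$, since $\Gamma[E_\kappa]\subseteq\Gamma^u$ for $u\in S$. They have distinct vertices over $y$, since $\Gamma^u\cap\Gamma^y=\{1\}$ for $u\in S$. Suppose that $f+1$ of them violate $\kappa$. Then $R$ contains a copy of $K_{f,f+1}$ whose side of size $f$ spans an extra edge. At most one edge of this copy has the color of the extra edge. After deleting one vertex over $y$, we obtain a rainbow copy of $K_{f,f}$ with an edge added inside one side. This graph contains $F$, because some $F-e$ is bipartite, and we have a contradiction.

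Hence each conflict is violated by at most $f|\Gamma|/L$ layers. For each violation, delete from $R$ one of the $f$ edges involved. Also delete all extra edges. What remains of $R$ in any layer is $(f-1)$-consistent. By \eqref{eq:L},
\[
|R|\leq|\Gamma|\cdot\val_{f-1}(H)+\frac{(f+1)C|\Gamma|}{L}\leq\frac{2K|\Gamma|}{\rho}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:easy}}\label{sec:easy}

In this section we set $\ar(G,F)=-\infty$ if $G$ has no $F$-free coloring. This is always the case when $F$ has no vertices. We begin by disposing of vertices that see many colors.

\begin{lemma}\label{lem:vertex}
Let $F$ be a non-empty star forest without isolated vertices, and let $F^-$ be obtained from it by deleting a largest component. Then for every $z\in V(G)$,
\[
\ar(G,F)\geq\deg(z)+\ar(G-z,F^-).
\]
Equality holds if $z$ sees at least $3f$ colors in some optimal $F$-free coloring.
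\end{lemma}

\begin{proof}
Extend an $F^-$-free coloring of $G-z$ by giving each edge at $z$ its own color. The result is $F$-free, since deleting any one component of $F$ leaves a graph containing $F^-$. Now suppose that $z$ sees at least $3f$ colors in an optimal coloring. If $G-z$ had a rainbow $F^-$, then at least $f$ differently colored edges at $z$ would avoid its vertices and colors, and we would get a rainbow $F$. So the coloring of $G-z$ is $F^-$-free, which gives equality.
\end{proof}

A {\em cherry} is a path with two edges. From now on, $F$ is the disjoint union of $a$ cherries and $b$ edges, with $e(F)\geq2$. Implicit constants depend only on $F$. The main step is the following lemma.

\begin{lemma}\label{lem:list}
Given $G$, one can produce in polynomial time a list of colorings of $G$ with the following property. If $G$ has an optimal $F$-free coloring in which every vertex sees fewer than $3f$ colors, then the list contains an optimal $F$-free coloring.
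\end{lemma}

To prepare for the proof, fix such an optimal coloring $c$. The {\em support} of a colored edge or of a rainbow cherry is the set of its vertices and its colors. A rainbow $F$ is then the same as $a$ rainbow cherries and $b$ edges with pairwise disjoint supports.

Put $t=5(a+b)$. Call a set $S$ of vertices and colors {\em cherry-safe} if for every set $W$ with $|W|\leq t$ and $W\cap S=\emptyset$, some rainbow cherry of $c$ has support disjoint from $W$. Define {\em edge-safe} sets in the same way, using edges instead of cherries. These notions play the role of the heavy sets in the algorithm of \cite{GLS_hyper} for hypergraph matchings. Under $c$, the support of a rainbow cherry is cherry-safe and the support of an edge is edge-safe. Both properties pass to supersets, and cherry-safe sets are edge-safe.

\begin{claim}\label{claim:safe}
The following hold.
\begin{enumerate}
\item There are no pairwise disjoint (possibly empty) sets $S_1,\dots,S_{a+b}$, each of size at most five, such that the first $a$ are cherry-safe and the others are edge-safe.
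\item There is a set $Y$, consisting of $O(1)$ vertices and colors used by $c$, such that a set $S$ is safe of either kind if and only if $S\cap Y$ is safe of that kind.
\end{enumerate}
\end{claim}

\begin{proof}
Given sets as in Item 1, replace them one at a time by supports of the right kind, taking $W$ to be the union of the other current sets. The sets remain disjoint, so at the end we have a rainbow $F$ under $c$. This is impossible.

For Item 2, consider the inclusion-minimal sets of size at most $t$ that meet the supports of all rainbow cherries. A set is cherry-safe exactly when it meets each of them. Every such minimal set can be built by repeatedly taking the first support not yet met and adding one of its five elements. So there are at most $5^t$ of them. The same argument applies to edges. Let $Y$ be the union of all these minimal sets. (This way of bounding the union of small minimal hitting sets is standard; see \cite{Damaschke}.)
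\end{proof}

Let $X_0=Y\cap V(G)$. Call a color {\em special} if it lies in $Y$ or is seen by a vertex of $X_0$. All other colors, whether used by $c$ or not, are {\em ordinary}. The set $C$ of special colors has size $O(1)$. Fix a set $R$ consisting of one edge of each special color.

By Item 1 of Claim \ref{claim:safe}, the empty set is not cherry-safe. The support of an edge with an ordinary color is disjoint from $Y$. Together these facts show that
\begin{equation}\label{eq:ordinary}
\text{under $c$, edges with different ordinary colors are vertex-disjoint.}
\end{equation}

\begin{claim}\label{claim:structure}
There is a set $X\supseteq X_0$ of $O(1)$ vertices, which see only special colors, such that one of the following holds.
\begin{enumerate}
\item[\rm(I)] Under $c$, the graph $G-X$ has no rainbow cherry.
\item[\rm(II)] The empty set is edge-safe, some special color appears in $G-X$, and $\{\gamma\}$ is cherry-safe for every special color $\gamma$ that appears in $G-X$.
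\item[\rm(III)] Recoloring all edges outside $R$ with one suitable special color gives an optimal $F$-free coloring.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose first that $a\geq2$. Let $M$ be a maximal matching among the edges of $G-X_0$ whose endpoints see only special colors. By \eqref{eq:ordinary}, adding to $M$ one edge of each ordinary color of $c$ gives a matching. Make this matching rainbow and give all other edges one further color. Every rainbow cherry uses the further color, so this coloring is $F$-free. Since $c$ is optimal, $|M|\leq|C|$.

Put $X=X_0\cup V(M)$. If no special color appears in $G-X$, then (I) holds by \eqref{eq:ordinary}. Otherwise, let $e$ be any edge of $G-X$ with a special color $\gamma$. By the maximality of $M$, it meets an edge $e'$ with an ordinary color. The support of $e'$ is disjoint from $Y$, and the support of the cherry formed by $e$ and $e'$ meets $Y$ in a subset of $\{\gamma\}$. So (II) holds.

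Now suppose that $a\leq1$, and put $X=X_0$. If (I) fails, let $\gamma,\gamma'$ be the colors of a rainbow cherry in $G-X$. Then $\{\gamma,\gamma'\}$ is cherry-safe and $\{\gamma\}$ is edge-safe. By Item 1 of Claim \ref{claim:safe}, the empty set is not edge-safe, so $c$ uses no ordinary color. Hence recoloring all edges outside $R$ with $\gamma$ preserves the number of colors.

Suppose that the new coloring has a rainbow $F$. This copy has exactly one edge $e$ of color $\gamma$, and its other edges have the same colors as under $c$. If $e$ is a component of the copy, then replacing its support by $\{\gamma\}$ contradicts Item 1 of Claim \ref{claim:safe}. Otherwise $a=1$, and the other edges form a rainbow matching of size $b+1$ that avoids $\gamma$. At least $b$ of them also avoid $\gamma'$. Their supports, together with $\{\gamma,\gamma'\}$, give the same contradiction. So (III) holds.
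\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:list}]
Up to renaming colors, there are polynomially many candidates for the coloring in (III). We put all of them on the list.

For (I) and (II), let $C_x$ be the set of colors that $c$ uses on the edges from $x\in X$ to $V(G)\setminus X$. We go over all possibilities for the following data: the set $X$; the edges of $R$ and their colors; the colors of the edges inside $X$; the sets $C_x$; and the lists of cherry-safe and of edge-safe subsets of $X\cup C$. Up to renaming colors there are polynomially many possibilities. For each of them we attempt the two constructions below, discarding any attempt that fails. It suffices to analyze the correct choice of the data. For this choice we can test whether any given set is safe, because $Y\subseteq X\cup C$.

A {\em state} of a vertex $u\notin X$ assigns a color $\sigma(x)\in C_x$ to every edge $ux$ with $x\in X$. We require that it agree with $c$ on $R$, and that every rainbow cherry formed by two of these edges have cherry-safe support. The state {\em tolerates} a color $\gamma$ if $\{x,\sigma(x),\gamma\}$ is cherry-safe whenever $\sigma(x)\neq\gamma$. A state tolerates either all ordinary colors or none. Each vertex has $O(1)$ states. Moreover, $c$ gives each $u\notin X$ a state that tolerates all colors seen by $u$ in $G-X$.

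Call a coloring {\em admissible} if the following hold:
\begin{itemize}
\item It agrees with $c$ on $R$ and on the edges inside $X$.
\item It gives each $u\notin X$ a state that tolerates all colors seen by $u$ in $G-X$.
\item Its edges and rainbow cherries inside $G-X$ have edge-safe and cherry-safe supports, respectively.
\end{itemize}
We claim that in an admissible coloring, {\em all} edges and rainbow cherries have safe supports of the right kind. For edges of $G-X$ and cherries centered outside $X$, this follows from the definitions. For an edge meeting $X$ or a rainbow cherry centered in $X$, the definition of the sets $C_x$ provides an edge or rainbow cherry of $c$ whose support has the same intersection with $X\cup C$. This proves the claim. By Item 1 of Claim \ref{claim:safe}, admissible colorings are $F$-free. They also use every special color. It remains to find one with at least as many ordinary colors as $c$. Recall that the ordinary colors of $c$ appear only in $G-X$.

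Suppose that (I) holds. For each component $Q$ of $G-X$ having an edge, look for a color $\gamma$ such that $\{\gamma\}$ is edge-safe, all edges of $R$ in $Q$ have color $\gamma$, and each vertex of $Q$ has a state tolerating $\gamma$. Under $c$ the component $Q$ is monochromatic, and its color qualifies. Give $Q$ a new ordinary color if ordinary colors qualify, and a qualifying special color otherwise. Choose the states accordingly, using any state for an isolated vertex of $G-X$. The result is admissible and has at least as many ordinary colors as $c$.

Suppose that (II) holds. Let $A$ be the set of vertices outside $X$ having a state that tolerates ordinary colors. Give these vertices such states, and give the other vertices outside $X$ arbitrary states. Find a maximum matching $M'$ in $G[A]-R$ and give its edges distinct ordinary colors. All edges of $G-X$ outside $M'\cup R$ get one special color $\gamma$ for which $\{\gamma\}$ is cherry-safe.

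By (II), the color of every edge of $G-X$ outside $M'$ forms a cherry-safe set by itself. Such a color is tolerated by every state, and every cherry of $G-X$ contains such an edge. Also, all sets are edge-safe. So the coloring is admissible. Finally, by \eqref{eq:ordinary}, choosing one edge of each ordinary color of $c$ gives a matching in $G[A]-R$. Hence $c$ has at most $|M'|$ ordinary colors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:easy}]
We use induction on the number of components of $F$, the case $e(F)\leq1$ being trivial. Produce the list of Lemma \ref{lem:list}, test its members for $F$-freeness by brute force, and record the number of colors of each one that passes. Also compute $\deg(z)+\ar(G-z,F^-)$ for every vertex $z$, using the induction hypothesis. None of these numbers exceeds $\ar(G,F)$. By Lemmas \ref{lem:vertex} and \ref{lem:list}, one of them equals $\ar(G,F)$.
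\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:approx}}

We may assume that $F$ has no isolated vertices. Suppose first that $F$ contains a cycle. If some $F-e$ is bipartite, then Lemma \ref{lem:gap} applies. Otherwise \eqref{eq:sandwich} gives $e(G)/2\leq\ar(G,F)\leq e(G)$, because $G$ has a bipartite subgraph with at least half of its edges. It remains to treat forests, which we split according to the number of inner edges.

\medskip\noindent{\bf No inner edges.}
Here $F$ is a star forest, and we use induction on the number of components. By Theorem \ref{thm:easy}, we may assume that $F$ has a vertex of degree at least three. Let $M$ be a maximal matching of $G$. Making $M$ rainbow and using one more color elsewhere shows that $\ar(G,F)\geq|M|$. If every vertex sees fewer than $3f$ colors in an optimal coloring, then $\ar(G,F)\leq6f|M|$, since $V(M)$ meets every edge. Otherwise equality holds in Lemma \ref{lem:vertex} for some $z$. By induction, we can compute lower estimates for the numbers $\deg(z)+\ar(G-z,F^-)$ that are tight up to a constant factor. The largest of these estimates and $|M|$ is the required approximation.

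\medskip\noindent{\bf Exactly one inner edge.}
Now $F$ is obtained from a star forest by joining the centers of two stars. Given an $n$-vertex graph $H$, obtain $G$ by attaching $M:=e(H)+fn$ pendant edges to each vertex. We claim that
\[
M\alpha(H)\leq\ar(G,F)\leq(f+1)M\alpha(H).
\]
This suffices, since $\alpha(H)$ is NP-hard to approximate within any constant factor \cite{AS}.

For the lower bound, give distinct colors to the pendant edges at a maximum independent set, and give one further color to all other edges. No two adjacent vertices both see two colors, so this coloring is $F$-free. For the upper bound, let $R$ be a representing set of an $F$-free coloring. Call $u\in V(H)$ {\em full} if more than $f$ of the pendant edges attached to it lie in $R$. Suppose that there are at least $f$ full vertices and that two of them, $u$ and $v$, are adjacent. After discarding at most one pendant edge with the color of $uv$, we find a rainbow $F$ whose inner edge is $uv$. So there are at most $\max\{f,\alpha(H)\}\leq f\alpha(H)$ full vertices, and $|R|\leq Mf\alpha(H)+fn+e(H)\leq(f+1)M\alpha(H)$.

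\medskip\noindent{\bf At least two inner edges.}
Let $n$ be the number of non-isolated vertices of $G$. A graph on $n$ vertices with more than $fn$ edges has a subgraph of minimum degree greater than $f$, and hence contains $F$. So $\ar(G,F)\leq fn$ by \eqref{eq:sandwich}.

Let $M$ be a maximal matching of $G$, and let $I$ be the independent set of non-isolated vertices that it misses. Consider two colorings. In the first, each edge of $M$ has its own color. In the second, each vertex of $I$ has its own color, which is used on all of its edges. In both, the remaining edges have color $0$. In either coloring, the middle edge of a rainbow three-edge path must have color $0$. Every inner edge of $F$ is the middle edge of a three-edge path, so both colorings are $F$-free. Therefore $\ar(G,F)\geq\max\{|M|,n-2|M|\}\geq n/3$, and $n/3$ is a constant-factor approximation.\qed

\end{document}
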